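# The Optimal Derivative Order in Hidden-Derivative Decoding of Reed–Solomon Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

The number of derivatives needed to decode Reed–Solomon codes by hidden-derivative interpolation is determined. Assume that the rate is $R$, the fraction of agreements is $a=R+\delta$, and each position carries at most $\ell$ candidate symbols, with $R$ and $a$ bounded away from $0$ and $1$. Let $\Lambda=(\mathrm H(a)+a\ln\ell)/\delta$, where $\mathrm H$ is the binary entropy in nats. It is first shown that for large $\Lambda$, arbitrarily long codes over prime fields have received words with no interpolating polynomial of derivative order at most $c\,\delta e^{\Lambda}/\Lambda$, where $c>0$ is a constant. This holds for every choice of monomials, degree and multiplicity. A dimension count then shows that order $\lceil 6e^{\Lambda}/\delta\rceil$ always suffices. For list decoding at a fixed rate, the optimal order is therefore $e^{\mathrm H(R)/\delta}$ up to a factor polynomial in $1/\delta$. An exponential lower bound also holds on multiplicative subgroups whose size is a power of two.

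## Index Terms

Hasse derivative, hidden derivatives, list decoding, list recovery, method of multiplicities, Reed–Solomon code.

# I. Introduction

Interpolation with hidden derivatives was introduced by Brakensiek, Chen, Putterman, Zhang and Zheng [1]. They used it to list decode Reed–Solomon (RS) codes over prime fields up to capacity in polynomial time. Jeronimo [2] extended the method to proximity gaps, and Harsha, Kumar and Saptharishi [3] gave a unified treatment at all rates.

As in the decoders of Sudan [4] and Guruswami and Sudan [5], there are two steps. The first finds a nonzero polynomial $Q(X,Y_0,\dots,Y_d)$ that vanishes on $(X,f,f^{[1]},\dots,f^{[d]})$ for every message $f$ close to the received word. The second solves this differential equation by the algorithm of Kopparty [6]. The case $d=0$ is the Guruswami–Sudan decoder, which stops at the Johnson radius.

The order $d$ governs the cost of the method, since the bounds of [6] on the running time and on the number of solutions are $|\mathbb F|^{O(d)}$. In the known analyses $d$ grows very quickly as the gap $\delta$ to capacity shrinks. For instance, the low-rate theorem of [1] takes $d=\lceil a^{-3a/\delta}\rceil$ in our notation.

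That value comes from counting unknowns and constraints for one family of monomials, and the outcome of the count is very sensitive to the family [3]. The count also ignores any dependence among the constraints at different positions. The question is thus whether a better interpolation step could work with $d$ polynomial in $1/\delta$.

We show that it cannot, and we find the correct exponent. With $\Lambda=(\mathrm H(a)+a\ln\ell)/\delta$,

- there are received words for which no interpolating polynomial of order at most $c\,\delta e^\Lambda/\Lambda$ exists (Theorem 1); and
- every received word has an interpolating polynomial of order $\lceil 6e^\Lambda/\delta\rceil$ (Theorem 2).

The first statement is the main result. The second refines the count of [1], [3], and serves to show that the first is tight. The relation $\Lambda=\ln d$ can be rewritten as
$$R=a-\frac{\mathrm H(a)+a\ln \ell}{\ln d}.$$
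To leading order, this is the list-recovery capacity over an alphabet of size $d$. However large the field is, a decoder of order $d$ behaves as if the alphabet had about $d$ symbols.

Several limitations of RS decoding are already known. Guruswami and Rudra [7] showed that the Guruswami–Sudan bound is tight for list recovery of certain RS codes. Superpolynomial lists in small characteristic were constructed in [8], [9]. Crites and Stewart [10] gave counterexamples at gaps of order $1/\log|\mathbb F|$. Our converse differs from these results in three ways.

- It holds at a fixed gap, in characteristic zero and in every large characteristic. In this regime the lists are known to have polynomial size [1], [2].
- It produces no large list over the field of the code. Many close codewords appear only after the interpolation problem is reduced modulo an unrelated small prime.
- It is a statement about the interpolation step. It gives no lower bound on the true list size, or on decoders of other kinds.

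Section II fixes notation, and Section III defines the interpolation problem. The converse and the matching count are stated in Section IV. Section V specializes them to list decoding and treats two variations. Section VI concludes, and the longer proofs are collected in the appendices.

# II. Preliminaries and Notation

We write $\mathrm H(t)=-t\ln t-(1-t)\ln(1-t)$. For a multi-index $r$, $|r|$ is the sum of its entries. The Hasse derivatives of a polynomial $f$ are defined by $f(X+T)=\sum_j f^{[j]}(X)T^j$. Expanding $f(X-(X-\alpha))$ gives the backward Taylor formula
$$f(\alpha)=\sum_{j\ge0}(\alpha-X)^jf^{[j]}(X). \tag{2.1}$$

For $Q\in\mathbb F[X,Y_0,\dots,Y_d]$, put
$$Q[f]=Q\big(X,f,f^{[1]},\dots,f^{[d]}\big).$$
We denote by $Q^{[r]}$ the Hasse derivative of $Q$ of multi-index $r$ in the variables $Y_0,\dots,Y_d$. For $k\ge d$, let $w_k(Q)$ be the weighted degree of $Q$ when $X$ has weight $1$ and $Y_j$ has weight $k-j$. Then $\deg Q[f]\le w_k(Q)$ whenever $\deg f\le k$.

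An *instance* of length $n$ consists of a set $\Omega\subseteq\mathbb F$ of $n$ points, together with a nonempty list $S_\alpha\subseteq\mathbb F$ of size at most $\ell$ for each $\alpha\in\Omega$. The decoder must find all $f$ of degree at most $k$ such that $f(\alpha)\in S_\alpha$ for at least $A$ points. List decoding is the case $\ell=1$. Given $0<R<a<1$, we always take
$$k=\lfloor Rn\rfloor,\qquad A=\lceil an\rceil,\qquad \delta=a-R,\qquad \Lambda=\frac{\mathrm H(a)+a\ln\ell}{\delta}. \tag{2.2}$$
If $\mathbb F$ contains a primitive $n$th root of unity, $\Omega_n$ denotes the group of $n$th roots of unity.

The multiplicity $\operatorname{mult}(G,v)$ of a polynomial $G$ at a point $v$ is the least order of a Hasse derivative of $G$ that is nonzero at $v$. We use the Schwartz–Zippel lemma with multiplicities [11]: every nonzero $G\in\mathbb F_q[Y_0,\dots,Y_d]$ satisfies
$$\sum_{v\in\mathbb F_q^{d+1}}\operatorname{mult}(G,v)\le q^{d}\deg G. \tag{2.3}$$

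# III. Interpolation with Hidden Derivatives

### A. Local Vanishing Order

Fix $\alpha,y\in\mathbb F$, and set
$$T=X-\alpha,\qquad U=\sum_{j=0}^d(-T)^jY_j-y .$$
Then $\mathbb F[X,Y_0,\dots,Y_d]=\mathbb F[T,U,Y_1,\dots,Y_d]$. Give $T$ weight $1$, give $U$ weight $d+1$, and give $Y_1,\dots,Y_d$ weight $0$. Let $\nu_{\alpha,y}(Q)$ be the least weight of a monomial of $Q$ in these coordinates.

The function $\nu_{\alpha,y}$ is a valuation. It is nonnegative on polynomials, and it does not change when the field is extended. The inequality $\nu_{\alpha,y}(Q)\ge m$ is equivalent to
$$Q\Big(\alpha+T,\ y+T^{d+1}E-\sum_{j=1}^d(-T)^jY_j,\ Y_1,\dots,Y_d\Big)\equiv0\pmod{T^m}, \tag{3.1}$$
where $E$ is a new variable. These are the local constraints of [1], [3].

The two lemmas below are proved in Appendix A. The first shows that (3.1) is not only sufficient for the vanishing that a decoder needs, but also necessary.

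**Lemma 1.** *Let $Q\ne0$. If $f(\alpha)=y$, then $Q[f]$ vanishes at $\alpha$ to order at least $\nu_{\alpha,y}(Q)$. If $|\mathbb F|$ exceeds the total degree of $Q$ in $Y_0,\dots,Y_d$, then the order equals $\nu_{\alpha,y}(Q)$ for some $f\in\mathbb F[X]$ with $f(\alpha)=y$ and $\deg f\le d+1$.*

**Lemma 2.** *For every multi-index $r$,*
$$\nu_{\alpha,y}(Q^{[r]})\ge\nu_{\alpha,y}(Q)-(d+1)|r|.$$

### B. Interpolants

Let $d\le k$. An *interpolant of order $d$* for an instance is a nonzero $Q\in\mathbb F[X,Y_0,\dots,Y_d]$ such that, for some integer $m\ge1$ called its multiplicity,
$$\nu_{\alpha,y}(Q)\ge m\quad\text{for all }\alpha\in\Omega,\ y\in S_\alpha,\qquad\text{and}\qquad w_k(Q)<mA. \tag{3.2}$$
If $f$ is one of the polynomials sought, then $Q[f]$ has more zeros than its degree, so $Q[f]=0$.

No restriction is placed on $m$, on the monomials of $Q$, or on how $Q$ is found. By Lemma 1, applied over the algebraic closure, an interpolant of order $d$ is also an interpolant of every order from $d$ to $k$.

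**Remark 1.** *Unequal multiplicities give nothing more. Let $m_\alpha=\min_{y\in S_\alpha}\nu_{\alpha,y}(Q)$, and suppose only that $w_k(Q)<\sum_{\alpha\in I}m_\alpha$ for every set $I$ of $A$ points. Let $m$ be the $A$th smallest of the $m_\alpha$. Then $Q\prod_\alpha(X-\alpha)^{\max(m-m_\alpha,0)}$ satisfies (3.2).*

The *optimal order* $d^*(R,a,\ell)$ is the least $d$ with the following property: for all sufficiently large $n$, every instance of length $n$ over a prime field has an interpolant of order $d$.

# IV. The Optimal Order: General Case

### A. An Obstruction over a Small Field

We begin with a short code over a field $\mathbb F_q$ that is only slightly larger than $d$. Below $q\approx e^{\Lambda}$, the polynomials close to a random received word are so numerous that their first $d+1$ coefficients fill half of $\mathbb F_q^{d+1}$. An interpolant would have to vanish to high multiplicity at all these points, which (2.3) forbids. The precise statement is proved in Appendix B.

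**Lemma 3.** *Let $q$ be a prime, let $N$ divide $q-1$, and let $0\le d<k_0<A_0\le N$ be integers such that*
$$\mu:=\binom N{A_0}\ell^{A_0}q^{\,k_0-d-A_0}\ \ge\ e^{2\sqrt{N\ell}}. \tag{4.1}$$
*Define*
$$\tau=\left(\frac1{A_0}+\frac{2(d+1)}{q(k_0-d)}\right)^{-1}. \tag{4.2}$$
*Then there are nonempty lists $S^0_\beta\subseteq\mathbb F_q$, $\beta\in\Omega_N$, of size at most $\ell$, with the following property. If $Q\in\mathbb F_q[X,Y_0,\dots,Y_d]$ is nonzero and $\nu_{\beta,y}(Q)\ge m$ for all $\beta\in\Omega_N$ and $y\in S^0_\beta$, then $w_{k_0}(Q)\ge\tau m$.*

### B. Transfer to Long Codes over Large Fields

Three obstacles separate Lemma 3 from a bound on $d^*$: the code is short, the characteristic is small, and the multiplicity is unbounded.

The length is handled by the map $X\mapsto X^M$.

**Lemma 4.** *Let $\mathbb F$ be algebraically closed, let $n=MN$ be nonzero in $\mathbb F$, and let $d\le k_0$ and $Mk_0\le k$. Given lists $S^0_\beta$ for $\beta\in\Omega_N$, put $S_\alpha=S^0_{\alpha^M}$ for $\alpha\in\Omega_n$. Suppose that $Q\neq0$ satisfies $\nu_{\alpha,y}(Q)\ge m$ for all $\alpha\in\Omega_n$ and $y\in S_\alpha$. Then some $Q'\ne0$ of the same order satisfies*
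$$w_{k_0}(Q')\le w_k(Q)/M,\qquad \nu_{\beta,y}(Q')\ge m\quad\text{for all }\beta\in\Omega_N,\ y\in S^0_\beta .$$

The characteristic is changed by lifting the linear system (3.1) to a ring of cyclotomic integers. For each fixed multiplicity, this excludes finitely many primes. To exclude only finitely many in total, we must bound the multiplicity. We do so by extracting Frobenius roots, a device taken from the theory of test ideals [12].

**Lemma 5.** *Let $\mathbb F$ be a perfect field of characteristic $p>0$. Let $Q\ne0$ satisfy $\nu_{\alpha,y}(Q)\ge m\ge1$ on some set of pairs $(\alpha,y)$. For every integer $m_1>d+1$ there is $Q_1\ne0$ of the same order such that*
$$w_k(Q_1)\le \frac{m_1}{m}\,w_k(Q)+1,\qquad \nu_{\alpha,y}(Q_1)\ge m_1-d-1\quad\text{on the same set of pairs.}$$

Lemmas 4 and 5 are proved in Appendix C. Together with Lemma 3 they give the following two results, whose proofs are in Appendix D.

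**Proposition 1.** *Let $0<\eta<1/2$, $\eta\le R<a\le1-\eta$ and $\Lambda\ge2/\eta$. Let $q$ be a prime, $N$ a divisor of $q-1$, and $d\ge0$ an integer, such that*
$$\ln q\le\Lambda-1,\qquad N\ge\frac{16\ell}{\delta^2},\qquad d+1\le\frac{\eta\delta N}{30\Lambda}. \tag{4.3}$$
*Then there is $p_0$ for which the following holds. Let $n$ be any multiple of $N$. Let $\mathbb F$ be any field of characteristic zero or greater than $p_0$ that contains a primitive $n$th root of unity. Then some instance on $\Omega_n\subseteq\mathbb F$ has no interpolant of order at most $d$.*

**Theorem 1.** *For every $\eta\in(0,1/2)$ there is $\Lambda_0$ such that the following holds whenever $\eta\le R<a\le1-\eta$, $\ell\ge1$ and $\Lambda\ge\Lambda_0$. There are integers $N\le e^\Lambda$ and $p_0$ for which the conclusion of Proposition 1 is true with*
$$d=\left\lfloor\frac{\eta\,\delta\,e^{\Lambda}}{250\,\Lambda}\right\rfloor. \tag{4.4}$$

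The constant $p_0$ does not depend on $n$. The theorem therefore covers the RS code on $\mathbb F_p^*$ for every large prime $p\equiv1\pmod N$.

### C. A Matching Upper Bound

The next theorem is proved in Appendix E. It uses the weighted families of monomials of [1], [3], with a finer estimate of the rank of the local constraints.

**Theorem 2.** *Let $0<R<a<1$, $\ell\ge1$ and $d\ge6(a/\delta)e^\Lambda$. There is $m=m(R,a,\ell,d)$ such that every instance with $k\ge d$, over every field, has an interpolant of order $d$ and multiplicity $m$.*

By Dirichlet's theorem there are infinitely many primes $p\equiv1\pmod N$. Also, $1/\delta\le\Lambda/\mathrm H(\eta)$ in the range of Theorem 1. The two theorems thus combine as follows.

**Corollary 1.** *Under the hypotheses of Theorem 1,*
$$\frac{\eta\,\delta\,e^\Lambda}{250\,\Lambda}\ <\ d^*(R,a,\ell)\ \le\ \left\lceil\frac{6e^\Lambda}{\delta}\right\rceil .$$
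*In particular, $\ln d^*=\Lambda+O_\eta(\ln\Lambda)$.*

For fixed $R$ and $a$ and growing lists, this says that $d^*=\ell^{\,a/(a-R)+o(1)}$.

# V. The Optimal Order: List Decoding and Two Variations

Now let $\ell=1$, fix $R$, and let $\delta\to0$. Then $\Lambda=\mathrm H(R)/\delta+O_R(1)$, and Corollary 1 takes the following form.

**Corollary 2.** *For every $R\in(0,1)$ there are $c,C>0$ such that, for all sufficiently small $\delta>0$,*
$$c\,\delta^{2}\,e^{\mathrm H(R)/\delta}\ \le\ d^*(R,R+\delta,1)\ \le\ C\,\delta^{-1}e^{\mathrm H(R)/\delta}.$$

Equivalently, the smallest gap to capacity attainable with order $d$ is $(1+o(1))\,\mathrm H(R)/\ln d$. At rate $1/2$ the optimal order is $2^{1/\delta}$, up to a factor polynomial in $1/\delta$.

One might hope to escape the bound by using a special evaluation set. Proof systems typically use subgroups whose size is a power of two [13]. The exponential growth persists for these.

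**Theorem 3.** *There is an absolute constant $c_0>0$ with the following property. For every $R\in(0,1)$ and all sufficiently small $\delta>0$, there are $N$ and $p_0$ as follows. Let $n\ge N$ be a power of two. Let $\mathbb F$ be a field of characteristic zero or greater than $p_0$ that contains a primitive $n$th root of unity. Then some received word on $\Omega_n$ has no interpolant of order at most $e^{c_0\mathrm H(R)/\delta}$.*

One might also hope to use a few derivatives of high order, or a small multiplicity. Neither is possible.

**Proposition 2.** *Suppose that an instance has no interpolant of order $d_0\le k$. Then every interpolant for it involves each of $Y_1,\dots,Y_{d_0+1}$ and has multiplicity at least $d_0+2$.*

Both statements are proved in Appendix F.

# VI. Conclusion

The derivative order needed by hidden-derivative interpolation has been shown to be $\exp\{(\mathrm H(a)+a\ln\ell)/(a-R)\}$, up to a factor polynomial in the exponent. Consequently, no choice of interpolation space can turn a bound of the form $|\mathbb F|^{O(d)}$ on the time or the list size into $|\mathbb F|^{\mathrm{poly}(1/\delta)}$ for all evaluation sets. Such an improvement would need a cheaper way to solve the differential equation, or a different decoding principle.

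The result does not determine the true worst-case list size. It also says nothing about any particular small prime, since $p_0$ has not been estimated.

## Appendix A

### Proofs of Lemmas 1 and 2

*Proof of Lemma 1:* Let $f(\alpha)=y$. By (2.1), $U[f]$ is divisible by $T^{d+1}$. So each monomial in $T,U,Y_1,\dots,Y_d$ becomes divisible by $T$ raised to its weight. This proves the first claim.

Let $\nu=\nu_{\alpha,y}(Q)$. The left side of (3.1) equals $T^\nu G(E,Y_1,\dots,Y_d)$ plus a multiple of $T^{\nu+1}$. Here $G\ne0$, and $\deg G$ is at most the total degree of $Q$ in $Y_0,\dots,Y_d$.

Take $f=y+\sum_{j=1}^{d+1}t_jT^j$. Then $f^{[j]}(\alpha)=t_j$ for $j\ge1$, and (2.1) gives $U[f]=(-1)^dt_{d+1}T^{d+1}$. The coefficient of $T^\nu$ in $Q[f]$ is therefore
$$G\big((-1)^dt_{d+1},t_1,\dots,t_d\big).$$
Since $|\mathbb F|>\deg G$, this is nonzero for some choice of the $t_j$. ∎

*Proof of Lemma 2:* Adjoin variables $Z_0,\dots,Z_d$ of weight $0$. The substitution $Y_j\mapsto Y_j+T^{d+1}Z_j$ fixes $T$ and adds a multiple of $T^{d+1}$ to $U$. It therefore does not decrease the valuation. It sends $Q$ to
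$$\sum_rT^{(d+1)|r|}Q^{[r]}Z^r .$$
Hence each coefficient $T^{(d+1)|r|}Q^{[r]}$ has valuation at least $\nu_{\alpha,y}(Q)$. ∎

## Appendix B

### Proof of Lemma 3

*Step 1: the lists.* Choose $y_{\beta,t}\in\mathbb F_q$ independently and uniformly for $\beta\in\Omega_N$ and $1\le t\le\ell$. Let $S^0_\beta=\{y_{\beta,1},\dots,y_{\beta,\ell}\}$.

Call $v\in\mathbb F_q^{d+1}$ *attained* if some $g$ of degree at most $k_0$ has $v$ as its first $d+1$ coefficients and satisfies $g(\beta)\in S^0_\beta$ at $A_0$ or more points. We show that each $v$ is attained with probability at least $1/2$. The argument is a second-moment calculation of the kind used in [10].

Fix $v$. Put $g_v=\sum_{j\le d} v_jX^j$ and $K=k_0-d$. The candidates are $g=g_v+X^{d+1}h$ with $\deg h<K$. The variables
$$z_{\beta,t}=\beta^{-d-1}\big(y_{\beta,t}-g_v(\beta)\big)$$
are again independent and uniform.

A *selection* $\sigma$ is a set of $A_0$ pairs $(\beta,t)$ with distinct $\beta$. Let $\mathcal E_\sigma$ be the event that some $h$ of degree less than $K$ satisfies $h(\beta)=z_{\beta,t}$ for all $(\beta,t)\in\sigma$. Its probability is $\pi=q^{K-A_0}$. The number $Z$ of selections whose event occurs therefore has mean $\mu$.

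Suppose that $\sigma$ and $\sigma'$ share exactly $A_0-s$ pairs. Their events are conditionally independent given the shared variables. There are two cases.

- If $A_0-s\le K$, each conditional probability equals $\pi$. The events are then independent.
- If $A_0-s>K$, the shared variables lie on a polynomial of degree less than $K$ with probability $q^{K-A_0+s}$. That polynomial is unique, so both events occur with probability $q^{K-A_0+s}q^{-2s}=\pi q^{-s}$.

For given $\sigma$ and $s$, there are at most $\binom{A_0}s\binom{N\ell}s$ choices of $\sigma'$. Using $A_0\le q$ and (4.1), we obtain
$$\mathbb E Z^2\le\mu^2+\mu\sum_{s\ge0}\frac{(N\ell)^s}{(s!)^2}\le\mu^2+\mu\,e^{2\sqrt{N\ell}}\le2\mu^2 .$$
By the Cauchy–Schwarz inequality, $\Pr\{Z>0\}\ge1/2$. If $Z>0$, then $v$ is attained. We may therefore fix lists for which at least half of all $v$ are attained.

*Step 2: the zero estimate.* Let $Q$ and $m$ be as in the lemma, and put $\Delta=w_{k_0}(Q)$. Since $\tau<A_0$, we may assume $\Delta<mA_0$.

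Because $\beta\neq0$, we have $\nu_{\beta,y}(X)=0$. Dividing $Q$ by a power of $X$ thus preserves the hypotheses and does not increase $\Delta$. So we may also assume that
$$G=Q(0,Y_0,\dots,Y_d)\ne0 .$$
Every $Y_j$ has weight at least $k_0-d$, so $\deg G\le\Delta/(k_0-d)$.

Put
$$\rho=\frac{m-\Delta/A_0}{d+1}.$$
Let $v$ be attained by $g$, and let $|r|<\rho$. By Lemmas 1 and 2, the polynomial $Q^{[r]}[g]$ has at least $A_0(m-(d+1)|r|)>\Delta$ zeros, counted with multiplicity. Its degree is at most $\Delta$, so it is zero. Evaluating at $X=0$ gives $G^{[r]}(v)=0$.

Thus $\operatorname{mult}(G,v)\ge\rho$ for at least $q^{d+1}/2$ points $v$. Now (2.3) yields
$$\frac{q\rho}{2}\le\frac{\Delta}{k_0-d}.$$
Substituting the value of $\rho$ gives $m\le\Delta/\tau$. ∎

## Appendix C

### Proofs of Lemmas 4 and 5

*Proof of Lemma 4:* Let $c_{ij}$ be the coefficient of $T^j$ in $((1+T)^M-1)^i$. It vanishes unless $i\le j\le iM$, and $c_{jj}=M^j$. For $f(X)=g(X^M)$, expanding $g((X+T)^M)$ gives
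$$f^{[j]}(X)=\sum_{i\le j}c_{ij}X^{iM-j}g^{[i]}(X^M). \tag{C.1}$$

Substitute $Y_j\mapsto\sum_{i\le j}c_{ij}X^{iM-j}Z_i$ in $Q$, and call the result $\tilde Q(X,Z)$. The substitution is triangular. It is invertible over $\mathbb F(X)$ because $M\ne0$ in $\mathbb F$. Hence $\tilde Q\ne0$. Write
$$\tilde Q=\sum_{r=0}^{M-1}X^rQ_r(X^M,Z),$$
and let $Q'$ be a nonzero $Q_r$, with $Z_i$ renamed $Y_i$.

Give $X$ weight $1$ and $Z_i$ weight $M(k_0-i)$. Then $X^{iM-j}Z_i$ has weight $Mk_0-j\le k-j$. So $\tilde Q$ has weighted degree at most $w_k(Q)$. It follows that $w_{k_0}(Q')\le w_k(Q)/M$.

Now let $\beta\in\Omega_N$, $y\in S^0_\beta$ and $g(\beta)=y$. The polynomial $f=g(X^M)$ takes the value $y$ at each of the $M$ distinct roots of $X^M-\beta$, and all these roots lie in $\Omega_n$. By Lemma 1 and (C.1), $(X^M-\beta)^m$ divides
$$Q[f]=\sum_{r=0}^{M-1}X^r\,Q_r[g](X^M).$$
The ring $\mathbb F[X]$ is free over $\mathbb F[X^M]$ with basis $1,X,\dots,X^{M-1}$. Hence $(X-\beta)^m$ divides each $Q_r[g]$. This holds for every $g$ with $g(\beta)=y$, so Lemma 1 gives $\nu_{\beta,y}(Q')\ge m$. ∎

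*Proof of Lemma 5:* Choose a power $P$ of $p$ with $P\ge w_k(Q)$, and let $t=\lceil m_1P/m\rceil$. Since $\mathbb F$ is perfect, there is a unique expansion
$$Q^t=\sum_uu\,Q_u^{P},$$
where $u$ ranges over the monomials in $X,Y_0,\dots,Y_d$ with all exponents below $P$. Let $Q_1$ be a nonzero $Q_u$. Different summands have no monomial in common, so
$$w_k(Q_1)\le\frac tP\,w_k(Q)\le\frac{m_1}m\,w_k(Q)+1 .$$

Fix one of the pairs $(\alpha,y)$, and write $\nu=\nu_{\alpha,y}$. Form the corresponding expansion in the local coordinates $T,U,Y_1,\dots,Y_d$:
$$Q^t=\sum_{u'}u'\,G_{u'}^P .$$
Its summands have no local monomial in common either. Therefore
$$\nu(u')+P\,\nu(G_{u'})\ge\nu(Q^t)\ge m_1P\quad\text{for every }u' .$$
Since $\nu(u')\le(P-1)(d+2)$, we get $\nu(G_{u'})\ge m_1-d-1$.

Finally, expand each $u'$ in the original coordinates as $u'=\sum_uu\,h_{u,u'}^P$. By uniqueness, $Q_u=\sum_{u'}h_{u,u'}G_{u'}$. The $h_{u,u'}$ are polynomials, so $\nu(Q_u)\ge m_1-d-1$ for every $u$. ∎

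## Appendix D

### Proofs of Proposition 1 and Theorem 1

*Proof of Proposition 1:* Set
$$k_0=\lfloor RN\rfloor,\qquad A_0=\Big\lfloor aN+\frac{4(d+1)}\eta\Big\rfloor+2,\qquad J=A_0-aN .$$
From (4.3), $\eta<1/2$ and $\Lambda\ge2/\eta$, we have
$$k_0-d\ge\frac{\eta N}2,\qquad \frac{4(d+1)}\eta+1<J\le\frac{5(d+1)}\eta\le\frac{\delta N}{6\Lambda},\qquad A_0\le\Big(1-\frac\eta2\Big)N. \tag{D.1}$$

*Step 1: Lemma 3 applies.* On $[a,1-\eta/2]$ we have $\mathrm H'\ge-\ln(2/\eta)\ge-\Lambda$. Also,
$$\binom N{A_0}\ge \frac{e^{N\mathrm H(A_0/N)}}{N+1},\qquad N+1\le q,\qquad A_0-k_0+d\le\delta N+J+d+1 .$$
Since $\mathrm H(a)+a\ln\ell=\delta\Lambda$, it follows that
$$
\begin{aligned}
\ln\mu&\ge \delta N\Lambda-J\Lambda-\ln q-(\delta N+J+d+1)\ln q\\
&\ge\delta N-(2J+d+2)\Lambda\\
&\ge\delta N\Big(1-\frac13-\frac1{30}\Big)\ \ge\ \frac{\delta N}2\ \ge\ 2\sqrt{N\ell}.
\end{aligned}
$$
So (4.1) holds. Next, use $A_0\le N$, $aN+1\le q$ and (D.1) to get
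$$\frac1{aN+1}-\frac1{A_0}=\frac{J-1}{A_0(aN+1)}>\frac{4(d+1)}{\eta Nq}\ge\frac{2(d+1)}{q(k_0-d)} .$$
In view of (4.2), this means that
$$\tau>aN+1. \tag{D.2}$$

*Step 2: changing the field.* Let $\gamma$ generate $\Omega_N\subseteq\mathbb F_q^*$. Regard the list $S^0_{\gamma^i}$ of Lemma 3 as a set $L_i$ of integers in $\{0,\dots,q-1\}$. For any field with a primitive $N$th root of unity $\omega$, define the *short instance* by placing the image of $L_i$ at the point $\omega^i$.

Fix integers $m\ge1$ and $0\le\Delta<\tau m$. Consider the equations (3.1) for the short instance, with the coefficients of a polynomial of weighted degree $w_{k_0}\le\Delta$ as unknowns. They form a finite linear system.

The matrix of this system is the image of one fixed matrix over $\mathbb Z[\zeta]$ under $\zeta\mapsto\omega$, where $\zeta=e^{2\pi\mathrm i/N}$. By Lemma 3, the image under $\zeta\mapsto\gamma$ has full column rank. So the matrix over $\mathbb Z[\zeta]$ has a nonzero maximal minor.

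Let $\Theta(m,\Delta)$ be the norm of that minor. It is a nonzero integer, and the minor divides it in $\mathbb Z[\zeta]$. Hence the system has only the zero solution over every field in which $\Theta(m,\Delta)\ne0$.

By (D.2), we can fix $m_1>d+1$ so large that
$$\Delta_1:=\lfloor m_1(aN+1)\rfloor+1<\tau\,(m_1-d-1).$$
Define $p_0=|\Theta(m_1-d-1,\Delta_1)|$.

*Step 3: the long instance.* Let $n=MN$, and let $\mathbb F$ be as in the proposition. Give each $\alpha\in\Omega_n$ the list that the short instance has at $\alpha^M$. Suppose that this instance has an interpolant of order $d$ and multiplicity $m$.

Pass to the algebraic closure of $\mathbb F$. Since $k\ge Mk_0$, Lemma 4 gives $Q'\ne0$ whose valuations on the short instance are all at least $m$, and for which
$$w_{k_0}(Q')<\frac{m\lceil an\rceil}M\le m(aN+1)<\tau m .$$

In characteristic zero, this contradicts Step 2 directly.

In characteristic $p>p_0$, Lemma 5 turns $Q'$ into a nonzero polynomial with valuations at least $m_1-d-1$ and weighted degree at most $\Delta_1$. Since $p$ does not divide $p_0$, this again contradicts Step 2.

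Interpolants of smaller order are also interpolants of order $d$, so they are excluded as well. ∎

*Proof of Theorem 1:* In the stated range,
$$\delta\ge\frac{\mathrm H(\eta)}\Lambda,\qquad \ln\ell\le\frac\delta a\,\Lambda\le(1-\eta)\Lambda. \tag{D.3}$$
For large $\Lambda$, Bertrand's postulate gives a prime $q$ with $e^{\Lambda-2}\le q\le e^{\Lambda-1}$. Take $N=q-1$, so that $N\ge e^\Lambda/8$.

By (D.3), once $\Lambda$ is large in terms of $\eta$, we have $N\ge16\ell/\delta^2$. The integer $d$ of (4.4) then also satisfies
$$d+1\le\frac{\eta\delta e^\Lambda}{240\Lambda}\le\frac{\eta\delta N}{30\Lambda}.$$
Thus (4.3) holds, and Proposition 1 applies. ∎

## Appendix E

### Proof of Theorem 2

For $b=(b_0,\dots,b_d)\in\mathbb Z_{\ge0}^{d+1}$, put $\|b\|=\sum_jjb_j$. For integers $D,W\ge0$, let
$$\mathcal B=\mathcal B(D,W)=\{b:\ |b|\le D,\ \|b\|\le W\}.$$
Let $\mathcal V$ be the span of the monomials $Y^b$ with $b\in\mathcal B$.

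We look for $Q$ in the span of the monomials $X^iY^b$ with $b\in\mathcal B$ and $i<mA-kD$. Every such $Q$ has $w_k(Q)<mA$. For $m\ge1$, the dimension of this space is at least
$$n\,(am-RD)\,|\mathcal B|. \tag{E.1}$$

*Step 1: the constraints at one position.* Fix $\alpha$, and put $T=X-\alpha$. Then $\mathbb F[T]\otimes\mathcal V=\bigoplus_{s\ge0}\mathcal G_s$, where
$$\mathcal G_s=\operatorname{span}\{T^{\|b\|-W+s}\,Y^b:\ b\in\mathcal B,\ \|b\|\ge W-s\}.$$
Let $r_s$ be the codimension in $\mathcal G_s$ of the elements that satisfy $\nu_{\alpha,y}\ge m$ for all $y\in S_\alpha$. The constraints at $\alpha$ have rank at most $\sum_sr_s$. Trivially,
$$r_s\le\dim\mathcal G_s=\#\{b\in\mathcal B:\ \|b\|\ge W-s\}. \tag{E.2}$$

For a second bound, fix $y\in S_\alpha$, and extend $\nu_{\alpha,y}$ to negative powers of $T$. Put
$$Z_j=(-T)^jY_j,\qquad V_j=Z_0+\dots+Z_j-y .$$
Then $\mathcal G_s\subseteq T^{s-W}\operatorname{span}\{Z^b:b\in\mathcal B\}$.

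The change of variables between the $Z_j$ and the $V_j$ is affine and triangular. In either direction it increases neither $|b|$ nor $\|b\|$. The same span therefore has the basis $\{V^b:b\in\mathcal B\}$.

Since $V_j=U-\sum_{i>j}Z_i$, we have $\nu_{\alpha,y}(V_j)\ge j+1$. Consequently,
$$\nu_{\alpha,y}(T^{s-W}V^b)\ge s-W+\|b\|+|b| .$$
To obtain valuation at least $m$, it is enough to set to zero the coefficients of those basis elements for which the right side is below $m$. Doing this for each $y\in S_\alpha$ gives
$$r_s\le\ell\cdot\#\{b\in\mathcal B:\ \|b\|+|b|<m+W-s\}. \tag{E.3}$$

*Step 2: a random choice of $D$ and $W$.* Let $0<u<v<1$. Call a variable *geometric with ratio $x$* if it equals $t\ge0$ with probability $(1-x)x^t$. Take independent geometric variables:

- $b_j$ with ratio $uv^j$, for $0\le j\le d$;
- $\xi_1$ with ratio $u$;
- $\xi_2$ with ratio $v$.

Define $D=|b|+\xi_1$ and $W=\|b\|+\xi_2$. The probability of $(b,\xi_1,\xi_2)$ is proportional to $u^Dv^W$. Given $(D,W)$, the vector $b$ is therefore uniform on $\mathcal B(D,W)$.

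Fix integers $g$ and $s_0\ge0$, and put $m=D-g$. Define
$$\Phi(D,W)=am-RD-\sum_{s<s_0}\Pr\{\xi_2\le s\mid D,W\}-\ell\sum_{s\ge s_0}\Pr\{\xi_1+\xi_2>s+g\mid D,W\}.$$

Suppose that $\Phi(D,W)>0$ for some pair $(D,W)$. Then $am>RD\ge0$, so $m\ge1$. Use (E.2) for $s<s_0$ and (E.3) for $s\ge s_0$. This shows that (E.1) exceeds the total rank of the constraints at all $n$ positions, so an interpolant exists.

The function $\Phi$ does not depend on $n$ or on the instance. It therefore suffices to choose $u,v,g,s_0$ so that $\mathbb E\Phi>0$.

*Step 3: the expectation.* We have $\Pr\{\xi_2\le s\}=1-v^{s+1}$. For every integer $t$,
$$\Pr\{\xi_1+\xi_2>t\}\le\mathbb E\,v^{\,t+1-\xi_1}=\frac{1-u}{1-u/v}\,v^{\,t+1}.$$
Set
$$K=1+\frac a\delta,\qquad \kappa=\frac K{K-1}=1+\frac\delta a,\qquad \lambda=\ln\frac1{1-a},\qquad x=\ln\frac{\ell\kappa(1-a)}a .$$
For small $\varepsilon>0$, take
$$u=e^{-K\varepsilon},\qquad v=e^{-\varepsilon},\qquad s_0=\lfloor\lambda/\varepsilon\rfloor,\qquad g=\lfloor x/\varepsilon\rfloor .$$
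As $\varepsilon\to0$,
$$\varepsilon\,\mathbb ED\to\frac1K+\sum_{j=0}^d\frac1{K+j}>\ln\frac dK,$$
$$\varepsilon\sum_{s<s_0}(1-v^{s+1})\to\lambda-a,$$
$$\varepsilon\,\ell\,\frac{1-u}{1-u/v}\sum_{s\ge s_0}v^{\,s+g+1}\to\ell\kappa e^{-\lambda-x}=a .$$
Since $am-RD=\delta D-ag$, these limits give
$$\liminf_{\varepsilon\to0}\varepsilon\,\mathbb E\Phi>\delta\ln\frac dK-ax-\lambda .$$
Moreover,
$$ax+\lambda=\mathrm H(a)+a\ln\ell+a\ln\kappa\le\delta(\Lambda+1).$$
Finally, $K\le2a/\delta$ and $2e<6$. The hypothesis on $d$ thus gives $\ln(d/K)\ge\Lambda+1$. Hence $\mathbb E\Phi>0$ for small $\varepsilon$. ∎

## Appendix F

### Proofs of Theorem 3 and Proposition 2

*Proof of Theorem 3:* By Linnik's theorem [14], there is an absolute constant $L$ such that, for every $N\ge2$, some prime $q\equiv1\pmod N$ satisfies $q\le N^L$.

Fix $\eta<\min(R,1-R)$, and let $\ell=1$. Let $N$ be the largest power of two not exceeding $e^{(\Lambda-1)/L}$, and choose $q$ as above. Then $\ln q\le\Lambda-1$ and $N>\frac12e^{(\Lambda-1)/L}$.

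Recall that $\Lambda=\mathrm H(R)/\delta+O_R(1)$. For small $\delta$, the other two conditions in (4.3) therefore hold with
$$d=\lfloor e^{\mathrm H(R)/(2L\delta)}\rfloor .$$
Every power of two $n\ge N$ is a multiple of $N$. Proposition 1 now gives the theorem with $c_0=1/(2L)$. ∎

*Proof of Proposition 2:* Let $Q$ be an interpolant of order $d\le k$ and multiplicity $m$. Then $d>d_0$. Fix $j$ with $1\le j\le d_0+1$, and write
$$Q=\sum_cQ_c(X,Y_0,\dots,Y_{j-1})\,Y_j^{c_j}\cdots Y_d^{c_d}.$$
All weights are nonnegative, so $w_k(Q_c)\le w_k(Q)$ for each $c$. We show that if $Q$ does not involve $Y_j$, or if $m\le j$, then every $Q_c$ satisfies (3.1) with order $j-1$. A nonzero $Q_c$ would then be an interpolant of order at most $d_0$, which is impossible.

Suppose first that $Q$ does not involve $Y_j$. In (3.1), substitute
$$E=0,\qquad Y_j=(-1)^{j+1}E'-\sum_{i>j}(-T)^{i-j}Y_i .$$
The argument in the place of $Y_0$ becomes
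$$y+T^jE'-\sum_{1\le i<j}(-T)^iY_i. \tag{F.1}$$
The other arguments on which $Q$ depends are unchanged. Comparing coefficients of monomials in $Y_{j+1},\dots,Y_d$ gives the claim.

Suppose instead that $m\le j$. The argument in the place of $Y_0$ in (3.1) is then already congruent to (F.1) modulo $T^m$. Comparing coefficients of monomials in $Y_j,\dots,Y_d$ gives the claim again. ∎

## References

[1] J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, and K. Z. Zheng, "Algorithmic list decoding of Reed–Solomon codes up to capacity," arXiv:2609.08005, 2026.

[2] F. G. Jeronimo, "Algorithmic list decoding at capacity and optimal proximity gaps for Reed–Solomon codes," arXiv:2609.05870, 2026.

[3] P. Harsha, M. Kumar, and R. Saptharishi, "Reed–Solomon codes at capacity: Algorithmic list-decoding and proximity gaps," arXiv:2610.08610, 2026.

[4] M. Sudan, "Decoding of Reed Solomon codes beyond the error-correction bound," *J. Complexity*, vol. 13, no. 1, pp. 180–193, 1997.

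[5] V. Guruswami and M. Sudan, "Improved decoding of Reed–Solomon and algebraic-geometry codes," *IEEE Trans. Inf. Theory*, vol. 45, no. 6, pp. 1757–1767, 1999.

[6] S. Kopparty, "List-decoding multiplicity codes," *Theory Comput.*, vol. 11, pp. 149–182, 2015.

[7] V. Guruswami and A. Rudra, "Limits to list decoding Reed–Solomon codes," *IEEE Trans. Inf. Theory*, vol. 52, no. 8, pp. 3642–3649, 2006.

[8] E. Ben-Sasson, S. Kopparty, and J. Radhakrishnan, "Subspace polynomials and limits to list decoding of Reed–Solomon codes," *IEEE Trans. Inf. Theory*, vol. 56, no. 1, pp. 113–120, 2010.

[9] O. Alrabiah, R. Goyal, and V. Guruswami, "Combinatorial limitations of list-decoding Reed–Solomon codes," arXiv:2611.07607, 2026.

[10] E. Crites and A. Stewart, "On Reed–Solomon proximity gaps conjectures," Cryptology ePrint Archive, Paper 2025/2046, 2025.

[11] Z. Dvir, S. Kopparty, S. Saraf, and M. Sudan, "Extensions to the method of multiplicities, with applications to Kakeya sets and mergers," *SIAM J. Comput.*, vol. 42, no. 6, pp. 2305–2328, 2013.

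[12] M. Blickle, M. Mustaţă, and K. E. Smith, "Discreteness and rationality of F-thresholds," *Michigan Math. J.*, vol. 57, pp. 43–61, 2008.

[13] G. Arnon, D. Boneh, and G. Fenzi, "Open problems in list decoding and correlated agreement," Cryptology ePrint Archive, Paper 2026/680, 2026.

[14] Yu. V. Linnik, "On the least prime in an arithmetic progression. I. The basic theorem," *Mat. Sbornik*, vol. 15, pp. 139–178, 1944.
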